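\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
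\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Essential spectra without regularity]{Essential spectra of unbounded Jacobi matrices without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a periodically modulated Jacobi matrix is self-adjoint and has empty essential spectrum whenever its limiting transfer matrix has positive discriminant. No regularity of the entries is needed. For all other periodic parameters, every closed set occurs as an essential spectrum. We also find the essential spectrum of all periodically blended matrices, and of critical modulations without bounded variation. Finally, we show that the essential spectrum of an arbitrary self-adjoint Jacobi matrix is the union of the spectra of its scaling limits.
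\end{abstract}

\maketitle

\section{Introduction}
Let $a_n>0$ and $b_n\in\RR$ for $n\in\NN_0$. The \emph{Jacobi matrix} $A$ is the closure in $\ell^2(\NN_0)$ of the operator defined on finitely supported sequences by
\[
(Ay)_n=a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1},\qquad y_{-1}=0.
\]
It is self-adjoint under \emph{Carleman's condition} $\sum 1/a_n=\infty$. Following Janas and Naboko \cite{JN}, we say that $A$ has \emph{$N$-periodically modulated} entries if, for some $N$-periodic sequences $\alpha_n>0$ and $\beta_n\in\RR$,
\begin{equation}\label{eq:mod}
a_n\to\infty,\qquad
\frac{a_{n-1}}{a_n}-\frac{\alpha_{n-1}}{\alpha_n}\to0,\qquad
\frac{b_n}{a_n}-\frac{\beta_n}{\alpha_n}\to0 .
\end{equation}
The \emph{transfer matrices} are
\[
B_n(z)=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{z-b_n}{a_n}\end{pmatrix},
\qquad X_n(z)=B_{n+N-1}(z)\cdots B_n(z).
\]
The same expressions formed from $\alpha$ and $\beta$ are denoted by $\frakB_n(z)$ and $\frakX_n(z)$. By \eqref{eq:mod}, $X_{kN+i}(z)\to\frakX_i(0)$ as $k\to\infty$. We write $\discr X=(\tr X)^2-4\det X$.

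Suppose that $\discr\frakX_0(0)>0$. \'Swiderski and Trojan \cite[Theorem A]{ST} proved that $A$ is then self-adjoint and $\sigmaEss(A)=\emptyset$, provided that $(X_{kN+i}:k\in\NN)$ belongs to a Stolz class $\mathcal D_r$. This means that its $j$th differences are in $\ell^{r/j}$ for $1\le j\le r$. The case $r=1$ under Carleman's condition is in \cite{JN}. For $N=1$ and self-adjoint $A$ no regularity is needed, see \cite{Chihara,Szwarc}. For general $N$, the result is still stated with a regularity hypothesis in the recent article \cite{SZ}. Our first theorem removes the hypothesis and shows that the range of parameters cannot be enlarged.

\begin{main_theorem}\label{thm:A}
Let $\alpha$ and $\beta$ be $N$-periodic sequences of positive and real numbers, respectively.
\begin{enumerate}[(i), leftmargin=2em]
\item If $\discr\frakX_0(0)>0$, then every Jacobi matrix $A$ satisfying \eqref{eq:mod} is self-adjoint and $\sigmaEss(A)=\emptyset$. Its domain is $\{y:(a_ny_n)\in\ell^2\}$. Its eigenvalues, ordered by modulus, satisfy $1+|\lambda_n|\asymp a_n^*$, where $a^*$ is the non-decreasing rearrangement of $a$.
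\item If $\discr\frakX_0(0)\le0$, then some Jacobi matrix satisfying \eqref{eq:mod} is not self-adjoint. Moreover, for every closed set $F\subset\RR$ there is a Jacobi matrix $A$ satisfying \eqref{eq:mod} and Carleman's condition such that $\sigmaEss(A)=F$.
\end{enumerate}
\end{main_theorem}

For example, part (i) applies to $a_n=\alpha_n(n+1)+\xi_n>0$ and $b_n=\beta_n(n+1)+\zeta_n$ with arbitrary real $\xi_n,\zeta_n=o(n)$.

The periodically blended matrices (see Definition \ref{def:blend}) come from \cite{BJN}. The following formula was obtained in \cite[Theorem B]{ST} under a Stolz condition.

\begin{main_theorem}\label{thm:B}
Every Jacobi matrix $A$ with $N$-periodically blended entries is self-adjoint, and
\[
\sigmaEss(A)=\overline{\{x\in\RR:\discr\calX_1(x)<0\}},
\qquad\text{where}\quad
\calX_1=\lim_{k\to\infty}B_{(k+1)(N+2)}\cdots B_{k(N+2)+1}.
\]
\end{main_theorem}

By Theorem \ref{thm:A}(ii), some information beyond \eqref{eq:mod} is necessary when $\discr\frakX_0(0)\le0$. The existence of one more limit is enough, and a single formula covers all values of $\frakX_0(0)$.

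\begin{main_theorem}\label{thm:C}
Let $A$ have $N$-periodically modulated entries, and suppose that the matrices $a_{kN}\big(X_{kN}(0)-\frakX_0(0)\big)$ converge as $k\to\infty$. Then $A$ is self-adjoint and $\sigmaEss(A)=\overline\Lambda$, where
\[
\Lambda=\{x\in\RR:\discr X_{kN}(x)<0\text{ for all large }k\}.
\]
\end{main_theorem}

The hypothesis holds if the sequences $\frac{\alpha_{n-1}}{\alpha_n}a_n-a_{n-1}$ and $\frac{\beta_n}{\alpha_n}a_n-b_n$ are asymptotically $N$-periodic. With bounded variation assumed in addition, the essential spectrum was found in \cite[Theorem C]{ST} for $\frakX_0(0)=\pm\Id$, and in \cite{J1,J2} for non-diagonalizable $\frakX_0(0)$. Proposition \ref{prop:jordan} gives a more general result in the latter case.

Next, we remove the bounded variation hypothesis from \cite[Theorem D(ii)]{ST}.

\begin{main_theorem}\label{thm:D}
Let $A$ be a self-adjoint Jacobi matrix with $N$-periodically modulated entries and $\frakX_0(0)=\sigma\Id$, where $\sigma\in\{-1,1\}$. Suppose that for some $i\in\{0,\ldots,N-1\}$ and some $\gamma_k>0$, the matrices $\gamma_k(X_{kN+i}(0)-\sigma\Id)$ converge to a matrix $\calR_i$ with $\discr\calR_i>0$. If $\sum1/a_n<\infty$, or if $\gamma_k/a_{kN}\to0$, then $\sigmaEss(A)=\emptyset$.
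\end{main_theorem}

Theorems \ref{thm:B}--\ref{thm:D} concern the essential spectrum. We do not extend the statements of \cite{ST} on absolute continuity, nor its criteria for self-adjointness in the non-Carleman setting.

One would finally like a description of $\sigmaEss(A)$ with no hypothesis on the entries. For bounded $(a_n)$ it is the union of the spectra of the right limits of $A$, see Last and Simon \cite{LS} and the references there. If $a_n\to\infty$, there are no right limits in that sense. We replace them by canonical systems
\begin{equation}\label{eq:can}
y'(s)=zJH(s)y(s),\qquad s\in\RR,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where the \emph{Hamiltonian} $H$ takes values in real positive semi-definite matrices. We call $H$ \emph{trivial} on an interval if it equals a constant matrix of rank one almost everywhere there.

Let $A$ be self-adjoint. Put $a_{-1}=1$, and choose vectors $h_n\in\RR^2$ with
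\[
\det(h_{-1},h_0)=1,\qquad a_{n-1}h_{n-1}+b_nh_n+a_nh_{n+1}=0,\quad n\ge0.
\]
Let $H_A=h_nh_n^\top$ on $[n,n+1)$ for $n\ge0$, and $H_A=h_{-1}h_{-1}^\top$ on $(-\infty,0)$. For $G\in\SL(2,\RR)$ and $t\ge0$, let $H^{G,t}$ be obtained from $G^\top H_A(t+\cdot)G$ by the increasing change of variable that fixes $0$ and makes the trace equal to $1$. A \emph{scaling limit} of $A$ is a weak-$*$ limit in $L^\infty$ of a sequence $H^{G_k,t_k}$ with $t_k\to\infty$, provided that this limit is not trivial on $\RR$. Its spectrum $\sigma(H)$ is recalled in Section \ref{sec:weyl}.

\begin{main_theorem}\label{thm:E}
For every self-adjoint Jacobi matrix $A$,
\[
\sigmaEss(A)=\bigcup\big\{\sigma(H):H\text{ is a scaling limit of }A\big\}.
\]
\end{main_theorem}

No closure is needed on the right-hand side.

The proofs in \cite{ST} rest on Levinson's type asymptotics, uniform in a real spectral parameter, and this is where regularity is used. We prove Theorems \ref{thm:A}(i) and \ref{thm:B} by short operator arguments. For Theorems \ref{thm:C}--\ref{thm:E} we estimate the essential norm of the resolvent at non-real points by Hardy's inequality in the form of Muckenhoupt \cite{Muck}. Conditions of this type, at the spectral parameter $0$, were used for canonical systems in \cite{RW,RS}. At non-real points only the directions of the solutions matter, and these converge without any regularity. Rescaling within the compact space of Hamiltonians has been used for a different purpose, local universality, in \cite{ELS}.

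Section \ref{sec:prelim} contains notation and the resolvent estimate. In Section \ref{sec:poincare} we derive a general criterion from a Poincar\'e's type lemma. Theorems \ref{thm:A}(i) and \ref{thm:B} are proved in Section \ref{sec:pos}, Theorems \ref{thm:A}(ii) and \ref{thm:C} in Section \ref{sec:neg}, Theorem \ref{thm:D} in Section \ref{sec:nonC}, and Theorem \ref{thm:E} in Section \ref{sec:limits}.

\subsection*{Notation}
We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$ and $\CC_+=\{z:\Im z>0\}$. The standard bases of $\ell^2$ and $\CC^2$ are $(\delta_n)$ and $e_1,e_2$. For $v\in\CC^2$ we set $\omega(v)=\Im(\overline{v_1}v_2)$, so that $\omega(Zv)=(\det Z)\,\omega(v)$ for real $Z$. The relation $x_n\asymp y_n$ means that $x_n/y_n$ lies between two positive constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized eigenvectors}
A non-zero sequence $y$ is a \emph{generalized eigenvector} for $z$ if the vectors $\vec y_n=(y_{n-1},y_n)^\top$ satisfy $\vec y_{n+1}=B_n(z)\vec y_n$ for $n\ge1$. The recurrence gives
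\begin{equation}\label{eq:green}
a_n\omega(\vec y_{n+1})-a_{n-1}\omega(\vec y_n)=\Im z\,|y_n|^2 .
\end{equation}
An example is the sequence $p(z)$ of orthonormal polynomials, with $p_0=1$ and $p_1=(z-b_0)/a_0$. We use the following facts, see \cite[Chapter 2]{Teschl}. The operator $A$ is self-adjoint if and only if some generalized eigenvector for $z=0$ is not in $\ell^2$. In that case, for $z\in\CC_+$, the generalized eigenvectors in $\ell^2$ are the multiples of $u=(A-z)^{-1}\delta_0$. The matrix of $(A-z)^{-1}$ has entries $p_{\min(j,n)}u_{\max(j,n)}$, and
\begin{equation}\label{eq:pu}
a_{n-1}\det(\vec p_n,\vec u_n)=1,\quad
a_{n-1}\omega(\vec p_n)=\Im z\sum_{j<n}|p_j|^2,\quad
a_{n-1}\omega(\vec u_n)=-\Im z\sum_{j\ge n}|u_j|^2 .
\end{equation}
We set
\[
K_n(z)=\Big(\sum_{j\le n}|p_j(z)|^2\Big)^{1/2}\Big(\sum_{j\ge n}|u_j(z)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:hardy}
If $A$ is self-adjoint and $z\in\CC_+$, then, with the convention $1/\dist(z,\emptyset)=0$,
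\[
\limsup_{n\to\infty}K_n(z)\le\frac1{\dist(z,\sigmaEss(A))}\le4\limsup_{n\to\infty}K_n(z).
\]
\end{lemma}
\begin{proof}
The middle term is the essential norm of the normal operator $R=(A-z)^{-1}$. Let $\Pi_m$ be the projection onto the coordinates $j\ge m$. We have $K_n=\|\Pi_nR(\Id-\Pi_{n+1})\|$, and $\|\Pi_nC\|\to0$ for compact $C$. This gives the first inequality.

The essential norm is at most $\|\Pi_mR\Pi_m\|$. The entries of this matrix are dominated by those of $L+L^\top$, where $(Lf)_n=|u_n|\sum_{m\le j\le n}|p_j|f_j$ for $n\ge m$. Put $P_n=\sum_{j\le n}|p_j|^2$, $U_n=\sum_{j\ge n}|u_j|^2$ and $K=\sup_{n\ge m}K_n$. Comparison with $\int x^{-1/2}\,dx$ gives
\[
\sum_{j\le n}|p_j|^2P_j^{-1/2}\le2P_n^{1/2},\qquad \sum_{n\ge j}|u_n|^2U_n^{-1/2}\le2U_j^{1/2}.
\]
Hence, by the Cauchy--Schwarz inequality,
\[
\|Lf\|^2\le2\sum_{n\ge m}|u_n|^2P_n^{1/2}\sum_{m\le j\le n}|f_j|^2P_j^{1/2}
\le2K\sum_{j\ge m}|f_j|^2P_j^{1/2}\sum_{n\ge j}|u_n|^2U_n^{-1/2}\le4K^2\|f\|^2 .
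\]
Thus $\|\Pi_mR\Pi_m\|\le4K$, and we let $m\to\infty$.
\end{proof}

\subsection{Periodic modulation}\label{sec:per}
Let $\frakA$ be the Jacobi matrix with entries $\alpha,\beta$, and let $\Delta=\tr\frakX_0$. Note that $\det\frakX_0=1$. We recall from Floquet theory (see \cite[Chapter 7]{Teschl} and \cite[Chapter 5]{Simon}) that
\[
\sigmaEss(\frakA)=\{x\in\RR:|\Delta(x)|\le2\}=\overline{\{x\in\RR:|\Delta(x)|<2\}},
\]
and that this set is also the spectrum of the periodic matrix on $\ZZ$. If $|\Delta(0)|\le2$ and $\frakX_0(0)\ne\pm\Id$, then $\Delta'(0)\ne0$. If $\frakX_0(0)=\sigma\Id$, then $\Delta'(0)=0$ and $\sigma\Delta''(0)<0$. In the latter case, expanding $\discr\frakX_0(x)=\Delta(x)^2-4$ at $0$ gives
\begin{equation}\label{eq:closedgap}
\discr\frakX_0'(0)=2\sigma\Delta''(0)<0 .
\end{equation}

Assume \eqref{eq:mod}, and put $c_k=a_{kN-1}/\alpha_{-1}$. Then $a_n/(\alpha_nc_k)\to1$ for $kN\le n<(k+2)N$. Since $B_n(z)=B_n(0)+\diag(0,z/a_n)$, for fixed $z\in\CC$ and $0\le i<N$ we get
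\begin{equation}\label{eq:expand}
X_{kN+i}(z)=X_{kN+i}(0)+c_k^{-1}\big(z\frakX_i'(0)+o(1)\big).
\end{equation}

\subsection{Periodic blend}
\begin{definition}\label{def:blend}
Let $\tilde a_n,\tilde c_n>0$ and $\tilde b_n\in\RR$ satisfy $\tilde a_n-\alpha_n\to0$, $\tilde b_n-\beta_n\to0$, $\tilde c_n\to\infty$ and $\tilde c_{2k+1}/\tilde c_{2k}\to1$. The matrix $A$ has \emph{$N$-periodically blended} entries if
\[
\big(a_{k(N+2)+i},\,b_{k(N+2)+i}\big)=
\begin{cases}
(\tilde a_{kN+i},\tilde b_{kN+i})&\text{if }0\le i<N,\\
(\tilde c_{2k+i-N},0)&\text{if }i\in\{N,N+1\}.
\end{cases}
\]
\end{definition}
Multiplying the three transfer matrices that contain $\tilde c_{2k}$ or $\tilde c_{2k+1}$, one finds (see \cite[Section 2.2]{ST})
\begin{equation}\label{eq:X1}
\calX_1(x)=-\frakB_0(2x)\,\frakB_{N-1}(x)\cdots\frakB_1(x).
\end{equation}

\section{A Poincar\'e's type theorem}\label{sec:poincare}
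In this section $(\epsilon_k)$ is a positive sequence with $\epsilon_k\to0$ and $\sum\epsilon_k=\infty$. A sequence of matrices $(E_k)$ is \emph{negligible} if $\|E_k\|\le\eta_k\epsilon_k+\eta_k'$ for some non-negative sequences with $\eta_k\to0$ and $\sum\eta'_k<\infty$. The next lemma is a variant of the classical Poincar\'e--Perron theorem. Convergence in direction means convergence in the projective line.

\begin{lemma}\label{lem:poincare}
Let $Y_k=\Id+\epsilon_k\calR+E_k$ be invertible, with $(E_k)$ negligible. Suppose that $\calR$ has eigenvalues $\xi_\pm$ with $\Re\xi_+>\Re\xi_-$, and eigenvectors $v_\pm$. Then the equation $y_{k+1}=Y_ky_k$ has a solution $r$ converging in direction to $v_-$. Every solution $d$ independent of $r$ converges in direction to $v_+$, and $\|r_k\|/\|d_k\|\to0$.
\end{lemma}
\begin{proof}
We may assume that $v_+=e_1$ and $v_-=e_2$. For large $k$ and $|\zeta|\le1$, the matrix $Y_k$ maps $(1,\zeta)^\top$ to a multiple of $(1,\zeta')^\top$, where
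\[
\zeta'=\frac{1+\epsilon_k\xi_-}{1+\epsilon_k\xi_+}\zeta+O(\|E_k\|).
\]
The same formula describes how $Y_k^{-1}$ maps $(\zeta,1)^\top$ to a multiple of $(\zeta',1)^\top$. After multiplying $\eta$ and $\eta'$ by a constant, in both cases
\[
|\zeta'|\le(1-c\epsilon_k)|\zeta|+\eta_k\epsilon_k+\eta'_k
\]
with some $c>0$. Let $\theta_m=c^{-1}\sup_{k\ge m}\eta_k+\sum_{k\ge m}\eta_k'$, so that $\theta_m\to0$. If we iterate over distinct indices $k\ge m$, then the final $|\zeta|$ is at most $\theta_m$ plus the initial $|\zeta|$ times $\prod(1-c\epsilon_k)$. Fix a large $m_0$ with $\theta_{m_0}\le1$.

The solution $d$ with $d_{m_0}=e_1$ has $|\zeta_k|\le\theta_{m_0}$ for $k\ge m_0$. Since $\sum\epsilon_k=\infty$, it follows that $\limsup|\zeta_k|\le\theta_m$ for every $m$. Hence $d$ converges in direction to $e_1$.

The solution equal to $e_2$ at time $l$ has $|\zeta_k|\le\theta_k$ for $m_0\le k\le l$. Normalize it at $m_0$ and let $l\to\infty$ along a subsequence. We obtain a non-zero solution $r$ with $|\zeta_k|\le\theta_k$ for all $k\ge m_0$.

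At step $k$, the first coordinate of $d$ and the second coordinate of $r$ are multiplied by $1+\epsilon_k\xi_++O(\|E_k\|)$ and $1+\epsilon_k\xi_-+O(\|E_k\|)$, respectively. Therefore $\|r_k\|/\|d_k\|\to0$. Every solution is a linear combination of $d$ and $r$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $A$ be a self-adjoint Jacobi matrix, let $(n_k)$ be a strictly increasing sequence in $\NN$, and let $Z_k\in\GL(2,\RR)$. Suppose that there is a matrix polynomial $\calR$ with real coefficients such that, for each $z\in\CC_+$,
\[
Y_k(z):=Z_{k+1}^{-1}B_{n_{k+1}-1}(z)\cdots B_{n_k}(z)Z_k=\Id+\epsilon_k\calR(z)+E_k(z)
\]
with $(E_k(z))$ negligible. Put $h=\discr\calR$. Then $\sigmaEss(A)$ is disjoint from $\{x\in\RR:h(x)>0\}$. If $h$ is not constant, then $\sigmaEss(A)$ contains $\{x\in\RR:h(x)<0\}$.
\end{theorem}
\begin{proof}
Let $z\in\CC_+$ and $h(z)\notin(-\infty,0]$. The eigenvalues of $\calR(z)$ then have different real parts, so Lemma \ref{lem:poincare} applies. Put $w_k=a_{n_k-1}|\det Z_k|$, so that $w_k/w_{k+1}=|\det Y_k|\to1$.

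The number $w_k|\det(d_k,r_k)|$ does not depend on $k$, and the limiting directions of $d$ and $r$ are different. Hence $w_k\|d_k\|\|r_k\|$ is bounded, and so $w_k\|r_k\|^2\to0$. The generalized eigenvector $y$ with $\vec y_{n_k}=Z_kr_k$ therefore satisfies $a_{n_k-1}\omega(\vec y_{n_k})\to0$. By \eqref{eq:green}, it belongs to $\ell^2$. Thus we may take $r_k=Z_k^{-1}\vec u_{n_k}$ and $d_k=Z_k^{-1}\vec p_{n_k}$. Now \eqref{eq:pu} gives $w_k|\det(d_k,r_k)|=1$, and for $n_k\le n<n_{k+1}$,
\[
\frac{w_{k+1}}{w_k}\frac{|\omega(d_k)\omega(r_{k+1})|}{|\det(d_k,r_k)|^2}
\le(\Im z)^2K_n(z)^2\le
\frac{w_{k+1}}{w_k}\frac{|\omega(d_{k+1})\omega(r_k)|}{|\det(d_k,r_k)|^2}.
\]
Since $Y_k\to\Id$, both bounds converge to $\kappa(z)^2$, where
\[
\kappa(z)=\frac{|\omega(v_+)\omega(v_-)|^{1/2}}{|\det(v_+,v_-)|}.
\]
By Lemma \ref{lem:hardy},
\[
\kappa(z)\le\frac{\Im z}{\dist(z,\sigmaEss(A))}\le4\kappa(z).
\]
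Take $z=x+i\varepsilon$ and let $\varepsilon\downarrow0$. The middle term equals $1$ if $x\in\sigmaEss(A)$, and tends to $0$ otherwise.

If $h(x)>0$, then $v_\pm$ tend in direction to independent real vectors. Hence $\kappa(z)\to0$ and $x\notin\sigmaEss(A)$. If $h(x)<0$ and $h'(x)\ne0$, then $h(z)\notin\RR$ for small $\varepsilon$, and $v_\pm$ tend in direction to a non-real conjugate pair $v,\overline v$. Since $|\det(v,\overline v)|=2|\omega(v)|$, we get $\kappa(z)\to1/2$, so $x\in\sigmaEss(A)$. Finally, a non-constant $h$ has finitely many critical points, and $\sigmaEss(A)$ is closed.
\end{proof}

\section{Essential spectrum for positive discriminant}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $D=\diag(a_n/\alpha_n)$ on its natural domain. Then $D^{-1}$ is compact. The $n$th column of the matrix $T=AD^{-1}$ has the entries
\[
\alpha_n\frac{a_{n-1}}{a_n},\qquad\alpha_n\frac{b_n}{a_n},\qquad\alpha_n
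\]
in the rows $n-1$, $n$, $n+1$. By \eqref{eq:mod}, $T$ is a compact perturbation of $\frakA$. As $|\Delta(0)|>2$, we have $0\notin\sigmaEss(\frakA)$. Hence $\frakA$ and $T\pm iD^{-1}$ are Fredholm operators of index $0$.

Finitely supported sequences form a core for $D$, and $T$ is bounded. Therefore $TD\subset A$, and $TD$ is symmetric. In particular, $TD\pm i=(T\pm iD^{-1})D$ is injective. Since $D$ is onto, $T\pm iD^{-1}$ is injective, and hence invertible. So $TD\pm i$ is onto. Consequently $TD$ is self-adjoint, $A=TD$, and
\[
(A+i)^{-1}=D^{-1}(T+iD^{-1})^{-1}.
\]
This operator is compact, and its singular values are comparable to those of $D^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\nu_k=k(N+2)+N$. Write $A=C+V$, where $C$ keeps only the entries $a_{\nu_k}=\tilde c_{2k}$ and $a_{\nu_k+1}=\tilde c_{2k+1}$. The operator $V$ is bounded. The operator $C$ is the direct sum of a zero operator and of $3\times3$ blocks acting on the coordinates $\nu_k,\nu_k+1,\nu_k+2$. Hence $A$ is self-adjoint. The $k$th block has the eigenvalues $0$ and $\pm(\tilde c_{2k}^2+\tilde c_{2k+1}^2)^{1/2}$, and its kernel is spanned by
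\[
f_k=(\tilde c_{2k}^2+\tilde c_{2k+1}^2)^{-1/2}\big(\tilde c_{2k+1}\delta_{\nu_k}-\tilde c_{2k}\delta_{\nu_k+2}\big).
\]
Let $P$ be the projection onto $\ker C$, and $P^\perp=\Id-P$. Then $(C-i)^{-1}P^\perp$ is compact. By the resolvent identity, so are $(A-i)^{-1}P^\perp$ and $P^\perp(A_0-i)^{-1}$, where $A_0=C+PVP$. Since $A-A_0=P^\perp V+PVP^\perp$, the resolvents of $A$ and $A_0$ differ by a compact operator. Therefore $\sigmaEss(A)$ is the essential spectrum of $PVP$ on $\ker C$.

The vectors $f_k$ and the $\delta_n$ outside the blocks, taken in their natural order, form an orthonormal basis of $\ker C$. In this basis $PVP$ is tridiagonal. As $\tilde c_{2k+1}/\tilde c_{2k}\to1$, after changing signs of basis vectors it is a compact perturbation of $W^{-1/2}\frakA W^{-1/2}$. Here $W$ is diagonal, with $W_{nn}=2$ if $N\mid n$ and $W_{nn}=1$ otherwise. The eigenvalue equation of this periodic Jacobi matrix is equivalent to $\frakA y=xWy$, whose transfer matrix over a period is $-\calX_1(x)$ by \eqref{eq:X1}. The theorem follows from Section \ref{sec:per}.
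\end{proof}

\section{Essential spectrum for non-positive discriminant}\label{sec:neg}

\subsection{Prescribing the essential spectrum}
The construction below creates eigenvalues at interfaces between two periodic matrices. This is the domain wall mechanism of Su, Schrieffer and Heeger \cite{SSH}.

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Since $|\Delta(0)|\le2$, every generalized eigenvector $y$ of $\frakA$ for $z=0$ satisfies $y_n=O(n)$. Let $a_n=\alpha_n(n+1)^2(n+2)^2$ and $b_n=\beta_n(n+1)^4$. Then \eqref{eq:mod} holds. The generalized eigenvectors for $z=0$ are the sequences $y_n/(n+1)^2$, which lie in $\ell^2$. So this matrix is not self-adjoint.

We now fix a closed set $F$ and construct $A$ in three steps.

\emph{Step 1: interfaces.} At $z=0$, the vector $(a_{n-1}y_{n-1},y_n)^\top$ is moved one step by the matrix
\[
\begin{pmatrix}a_n&0\\0&a_n^{-1}\end{pmatrix}\begin{pmatrix}0&1\\-1&-b_n\end{pmatrix},
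\]
which depends only on the pair $(a_n,b_n)$. Call a finite string of pairs a \emph{word}, and associate with it the product of these matrices. The word $((\alpha_n,\beta_n-\lambda):0\le n<N)$ has a matrix conjugate to $\frakX_0(\lambda)$.

By Section \ref{sec:per}, there are $\tau_k\to0$ such that $\Delta(\tau_k)=2\cos\vartheta_k$ with $\vartheta_k\in(0,\pi)\cap\pi\mathbb Q$. Then $\frakX_0(\tau_k)^{q_k}=\Id$ for some $q_k\in\NN$. Let $W_k$ consist of $q_k$ copies of the above word with $\lambda=\tau_k$, with the last off-diagonal entry multiplied by $e^{s_k}$, where $s_k=(-1)^k/k$. The matrix of $W_k$ is $\diag(e^{s_k},e^{-s_k})$.

On $\ell^2(\ZZ)$ consider the Jacobi matrices
\[
\calP_k=\cdots W_kW_kW_kW_k\cdots,\qquad \calQ_k=\cdots W_kW_kW_{k+1}W_{k+1}\cdots.
\]
We have $0\notin\sigma(\calP_k)\cup\sigma(\calP_{k+1})=\sigmaEss(\calQ_k)$. Since $s_ks_{k+1}<0$, one of $e_1,e_2$ is expanded by $W_k$ and contracted by $W_{k+1}$. So $0$ is an eigenvalue of $\calQ_k$. Choose $g_k>0$ with $\sigma(\calQ_k)\cap(-g_k,g_k)=\{0\}$. Then $\|\calP_{k+1}^{-1}\|\le1/g_k$.

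\emph{Step 2: rescaling.} Choose real numbers $x_k$, with $|x_k|\le k$, whose set of finite limit points is $F$. Choose an increasing sequence $\gamma_k\ge k^2$ with $\gamma_kg_k\ge2k+1$. Set
\[
\calM_{2k}=\gamma_k\calQ_k+x_k,\qquad \calM_{2k+1}=D_k^{1/2}\calP_{k+1}D_k^{1/2}+V_k .
\]
Here $D_k$ and $V_k$ are diagonal. The entries of $D_k$ are non-decreasing, equal to $\gamma_k$ far to the left and to $\gamma_{k+1}$ far to the right, with consecutive ratios at most $1+1/k$. The entries of $V_k$ equal $x_k$ for $n<0$ and $x_{k+1}$ for $n\ge0$. The inverse of $D_k^{1/2}\calP_{k+1}D_k^{1/2}$ has norm at most $1/(\gamma_kg_k)$, and $\|V_k\|\le k+1$. Hence
\begin{equation}\label{eq:models}
\sigma(\calM_{2k})\cap(-k,k)\subset\{x_k\},\qquad\sigma(\calM_{2k+1})\cap(-k,k)=\emptyset,
\end{equation}
and $x_k$ is an eigenvalue of $\calM_{2k}$. Each $\calM_j$ is bounded, and its periodic right tail is the periodic left tail of $\calM_{j+1}$.

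\emph{Step 3: gluing.} We split $\NN_0$ into consecutive finite intervals $C_2,O_2,C_3,O_3,\ldots$. On $C_j$, the entries of $A$ copy a central piece of $\calM_j$ that is cut between words and extends into both periodic tails. For $j=2k$ we take it so long that its interior supports a unit vector $\phi_k$ with $\|(A-x_k)\phi_k\|\le1/k$. On $O_j$, the entries consist of whole words of the common tail of $\calM_j$ and $\calM_{j+1}$, and $|O_j|\ge j(1+\|\calM_j\|)$. Thus $A$ agrees with a translate of $\calM_j$ on $O_{j-1}\cup C_j\cup O_j$.

All words have lengths divisible by $N$, and $s_k$, $\tau_k$, $x_k/\gamma_k$ tend to $0$. Therefore
\[
a_n=\sqrt{d_nd_{n+1}}\,(\alpha_n+o(1)),\qquad b_n=d_n(\beta_n+o(1))
\]
for a sequence with $d_n\to\infty$ and $d_{n+1}/d_n\to1$. This gives \eqref{eq:mod}. Carleman's condition holds since $\sum_{n\in O_j}1/a_n\ge1$. The vectors $\phi_k$ show that $F\subset\sigmaEss(A)$.

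Let $x\notin F$. By \eqref{eq:models}, there is $c>0$ with $\dist(x,\sigma(\calM_j))\ge c$ for large $j$. Let $\chi_j=1$ on $C_j$. On $O_j$, let $\chi_j=\cos\vartheta$ and $\chi_{j+1}=\sin\vartheta$, where $\vartheta$ increases linearly from $0$ to $\pi/2$. Elsewhere let $\chi_j=0$. Then $\sum_j\chi_j^2=1$. On $O_l$ only the commutators $[A,\chi_l]$ and $[A,\chi_{l+1}]$ have non-zero entries, and these are $O(1/l)$. So, if $f$ is finitely supported in $[m,\infty)$,
\[
c^2\|f\|^2\le\sum_j\|(A-x)\chi_jf\|^2\le2\|(A-x)f\|^2+o(1)\|f\|^2,\qquad m\to\infty .
\]
Hence $A-x$ is bounded below on a subspace of finite codimension in its domain, and $x\notin\sigmaEss(A)$.
\end{proof}

\subsection{Modulations with a first order limit}
We start with the non-diagonalizable case. The change of variables is a version of the shifted conjugation of \cite{J1,J2}. Compared with \cite[Theorem A]{J2}, no bounded variation is assumed, but a negative constant $h$ is not covered.

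\begin{proposition}\label{prop:jordan}
Let $A$ be a self-adjoint Jacobi matrix with $N$-periodically modulated entries and non-diagonalizable $\frakX_0(0)$. Let $\gamma_k\to\infty$ and $\sqrt{\gamma_{k+1}}-\sqrt{\gamma_k}\to0$. Suppose that the sequences
\[
\gamma_k/c_k,\qquad\sqrt{\gamma_k}\,\big(X_{kN}(0)-\frakX_0(0)\big),\qquad\gamma_k\discr X_{kN}(0)
\]
converge. Then $h(z)=\lim\gamma_k\discr X_{kN}(z)$ is a polynomial of degree at most one, and it is non-constant exactly when $\lim\gamma_k/c_k>0$. Unless $h$ is a non-positive constant, $\sigmaEss(A)=\overline{\{x\in\RR:h(x)<0\}}$.
\end{proposition}
\begin{proof}
Let $\Delta(0)=2\sigma$. Since $\det X_{kN}(z)$ does not depend on $z$, \eqref{eq:expand} gives
\[
h(z)=h(0)+4\sigma\Delta'(0)\,z\lim_{k\to\infty}\gamma_k/c_k,
\]
where $\Delta'(0)\ne0$. Put $\epsilon_k=\gamma_k^{-1/2}$. Then $\sum\epsilon_k=\infty$ and $\epsilon_k/\epsilon_{k+1}=1+o(\epsilon_k)$. There is $T\in\GL(2,\RR)$ such that
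\[
\sigma T^{-1}X_{kN}(z)T=\begin{pmatrix}1+e_{11}&1+e_{12}\\e_{21}&1+e_{22}\end{pmatrix},\qquad e_{jl}=\epsilon_k(s_{jl}+o(1)).
\]
By \eqref{eq:expand}, the numbers $s_{jl}$ are real and do not depend on $z$. The discriminant of this matrix is $(e_{11}-e_{22})^2+4e_{21}(1+e_{12})$. Hence $e_{21}/\epsilon_k^2$ converges to $g(z)=\frac14\big(h(z)-(s_{11}-s_{22})^2\big)$. For $n_k=kN$ and $Z_k=\sigma^kT\diag(1,\epsilon_k)$ we obtain
\[
Y_k(z)=\begin{pmatrix}1+e_{11}&\epsilon_k(1+e_{12})\\e_{21}/\epsilon_{k+1}&(1+e_{22})\epsilon_k/\epsilon_{k+1}\end{pmatrix}
=\Id+\epsilon_k\begin{pmatrix}s_{11}&1\\g(z)&s_{22}\end{pmatrix}+o(\epsilon_k).
\]
The last matrix has discriminant $h(z)$, so Theorem \ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\frakX=\frakX_0(0)$. By the hypothesis and \eqref{eq:expand},
\begin{equation}\label{eq:S}
X_{kN}(z)=\frakX+c_k^{-1}\big(S(z)+o(1)\big),\qquad S(z)=S(0)+z\frakX_0'(0),
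\end{equation}
with $S(0)$ real. Taking determinants, we get $c_k/c_{k+1}=1+O(1/c_k)$, so $c_{k+1}-c_k=O(1)$. Hence $\sum1/c_k=\infty$, and $A$ is self-adjoint by Carleman's condition. There are four cases.

\emph{Case $|\Delta(0)|>2$.} Here $\Lambda=\emptyset$, and we use Theorem \ref{thm:A}(i).

\emph{Case $\frakX=\sigma\Id$.} Theorem \ref{thm:crit} applies with $n_k=kN$, $Z_k=\sigma^k\Id$, $\epsilon_k=1/c_k$ and $\calR=\sigma S$. By \eqref{eq:closedgap}, $h=\discr S$ is a quadratic polynomial with negative leading coefficient. So $\{h\le0\}$ is the closure of $\{h<0\}$, and it equals $\sigmaEss(A)$. Since $c_k^2\discr X_{kN}(x)\to h(x)$, we have $\{h<0\}\subset\Lambda\subset\{h\le0\}$.

\emph{Case $\frakX$ not diagonalizable.} Since $\discr\frakX=0$, \eqref{eq:S} shows that Proposition \ref{prop:jordan} applies with $\gamma_k=c_k$. The polynomial $h$ has degree one, and again $\{h<0\}\subset\Lambda\subset\{h\le0\}$.

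\emph{Case $|\Delta(0)|<2$.} Here $\Lambda=\RR$. For $x$ near $0$, the eigenvalues of $\frakX_0(x)$ are $e^{\pm i\theta(x)}$ with $\theta(x)\in(0,\pi)$. As $\Delta'(0)\ne0$, we have $\theta'(0)\ne0$. The powers $\frakX^j$, $j\in\ZZ$, are bounded. Let $j_0=1$, and
\[
L_k=\lceil\sqrt{c_{j_k}}\rceil,\quad j_{k+1}=j_k+L_k,\quad n_k=j_kN,\quad Z_k=\frakX^{j_k},\quad\epsilon_k=L_k/c_{j_k}.
\]
Then $\epsilon_k\to0$, and $c_j/c_{j_k}\to1$ uniformly for $j_k\le j<j_{k+1}$. In particular, $\sum\epsilon_k=\infty$. The matrix $Y_k(z)$ is the product of the matrices $\frakX^{-j-1}X_{jN}(z)\frakX^j$ over these $j$. By \eqref{eq:S},
\[
Y_k(z)=\Id+\frac{\epsilon_k}{L_k}\sum_{j=j_k}^{j_{k+1}-1}\frakX^{-j}\big(\frakX^{-1}S(z)\big)\frakX^j+o(\epsilon_k).
\]
In a basis $v,\overline v$ of eigenvectors of $\frakX$, conjugation by $\frakX^j$ multiplies the off-diagonal entries by $e^{\pm2ij\theta(0)}$. The averages of these factors are $O(1/L_k)$. Hence $Y_k=\Id+\epsilon_k\calR+o(\epsilon_k)$, where $\calR(z)$ is the diagonal part of $\frakX^{-1}S(z)$ in this basis. In the standard basis $\calR$ has real coefficients, being a limit of such polynomials.

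The diagonal entries of $\frakX_0'(0)$ in the basis $v,\overline v$ are the derivatives of the eigenvalues. So the eigenvalues of $\calR(z)$ are $\xi+iz\theta'(0)$ and $\overline\xi-iz\theta'(0)$ for some $\xi\in\CC$. Thus $h(z)=-4(\Im\xi+z\theta'(0))^2$, and Theorem \ref{thm:crit} gives $\sigmaEss(A)=\RR$.
\end{proof}

\section{Periodic modulations without Carleman's condition}\label{sec:nonC}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $\epsilon_k=1/\gamma_k$. Since $X_{kN+i}(0)\to\sigma\Id$ and $\calR_i\ne0$, we have $\epsilon_k\to0$. Moreover,
\[
\frac{a_{kN+i-1}}{a_{(k+1)N+i-1}}=\det X_{kN+i}(0)=1+O(\epsilon_k),
\]
so $a_n\to\infty$ forces $\sum\epsilon_k=\infty$. By \eqref{eq:expand},
\[
\sigma X_{kN+i}(z)=\Id+\epsilon_k\sigma\calR_i+o(\epsilon_k)+O(1/c_k).
\]
The last term is summable under the first alternative of the theorem, and is $o(\epsilon_k)$ under the second. In both cases the error is negligible. We apply Theorem \ref{thm:crit} with $n_k=kN+i$ and $Z_k=\sigma^k\Id$. Here $h$ is the positive constant $\discr\calR_i$.
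\end{proof}

\section{Essential spectrum and scaling limits}\label{sec:limits}

\subsection{Weyl theory}\label{sec:weyl}
Let $H$ be a Hamiltonian on $\RR$ whose trace is not integrable at either end. We write $\|y\|_I^2=\int_Iy^*Hy$, and let $T(s,z)$ be the matrix solution of \eqref{eq:can} with $T(0,z)=\Id$. If a non-zero solution has $\|y\|_I=0$, then it is constant on $I$ and lies in $\ker H$. For $\tr H=1$ this means that $H$ is trivial on $I$. We use the following standard facts, see \cite[Chapters 1--3 and 5]{Remling}.

\begin{enumerate}[(W1), leftmargin=3em]
\item For $z\in\CC_+$ there are non-zero solutions $y_\pm(s,z)$, unique up to factors, of finite norm near $\pm\infty$. If two solutions, possibly with different spectral parameters, have finite norm near $+\infty$, then their determinant tends to $0$ there. Also,
\[
\omega(y_+(s))=-\Im z\,\|y_+\|^2_{(s,\infty)},\qquad\omega(y_-(s))=\Im z\,\|y_-\|^2_{(-\infty,s)} .
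\]
\item Hamiltonians with trace $1$ form a compact metrizable space in the weak-$*$ topology. If $H_k\to H$, then $T_k\to T$ locally uniformly in $(s,z)$, and the directions of $y_\pm(s,z)$ converge locally uniformly in $z\in\CC_+$.
\item If $\tr H=1$ and $H$ is not trivial on $\RR$, then $y_\pm$ are independent, and
\[
M(z)=\frac{y_+y_-^\top+y_-y_+^\top}{2\det(y_-,y_+)}\bigg|_{s=0}
\]
is a matrix Herglotz function. Thus
\[
\frac{\Im M(z)}{\Im z}=B+\int_\RR\frac{\rho(d\lambda)}{|\lambda-z|^2}
\]
with a matrix $B\ge0$ and a positive matrix measure $\rho$. The \emph{spectrum} $\sigma(H)$ is the support of $\rho$. If $H_k\to H$, then $M_k\to M$ locally uniformly, and so $\rho_k\to\rho$ vaguely.
\end{enumerate}

Put $q_H(z)=\tr\Im M(z)/\Im z$. For $y_\pm(0)=(\pm m_\pm,1)^\top$ we have $\tr M=(m_+m_--1)/(m_++m_-)$. Taking imaginary parts and using (W1), we obtain
\begin{equation}\label{eq:q}
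q_H(z)=\frac{\|y_-\|_{(-\infty,0)}^2\|y_+(0)\|^2+\|y_+\|_{(0,\infty)}^2\|y_-(0)\|^2}{|\det(y_-,y_+)|^2}
\ge\frac{2\|y_-\|_{(-\infty,0)}\|y_+\|_{(0,\infty)}}{|\det(y_-,y_+)|}.
\end{equation}
Moreover, if $y_+(0,i)$ is a multiple of $(i,1)^\top$, then $q_H(i)=1$.

Let $\psi=y_+(\cdot,i)$. If $H$ is not trivial on $(s,\infty)$, we define
\[
|v|_{H,s}=\frac{|\det(v,\psi(s))|}{\|\psi\|_{(s,\infty)}},\qquad v\in\RR^2 .
\]
By (W1), $|v|^2_{H,s}$ is a quadratic form of determinant $1$. Hence $|\det(v,w)|\le|v|_{H,s}|w|_{H,s}$. This norm is the Euclidean one when $\psi(s)$ is a multiple of $(i,1)^\top$. The next lemma is a Schnol's type statement for these norms.

\begin{lemma}\label{lem:schnol}
Let $\tr H=1$, and let $H$ be non-trivial on $(0,\infty)$. Put
\[
s_*=\sup\{s:H\text{ is not trivial on }(s,\infty)\}.
\]
If \eqref{eq:can} with $z=x\in\RR$ has a non-zero real solution $y$ with $\sup_{s<s_*}|y(s)|_{H,s}<\infty$, then $x\in\sigma(H)$.
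\end{lemma}
\begin{proof}
Suppose that $x\notin\sigma(H)$, so that $q_H(z)$ is bounded near $x$. Normalize $\|y_\pm(0,z)\|=1$. Since $H$ is non-trivial on some $(0,L)$, compactness shows that $\|y_+\|_{(0,L)}$ is bounded below for $z$ near $x$. By \eqref{eq:q}, $|\det(y_-,y_+)|$ is bounded below, while $\|y_-\|_{(-\infty,0)}$ and $\|y_+\|_{(0,\infty)}$ are bounded above. Letting $z\to x$ along a sequence, we obtain independent solutions $\phi_\pm$ for $z=x$, of finite norm near $\pm\infty$. By (W1), $\omega(\phi_\pm(0))=0$, so we may take them real.

From \eqref{eq:can} we get $\det(\phi_\pm,\psi)'=(i-x)\psi^\top H\phi_\pm$. Integrating from $s$ to $\infty$ and using (W1), we find
\[
|\phi_+(s)|_{H,s}\le|x-i|\,\|\phi_+\|_{(s,\infty)}.
\]
The right-hand side tends to $0$ as $s\uparrow s_*$. Indeed, if $s_*<\infty$, then $\phi_+^\top H\phi_+$ is constant and integrable on $(s_*,\infty)$, and so it vanishes there.

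For $s<s'<0$, integrating over $(s,s')$ gives
\[
|\phi_-(s)|_{H,s}\le\frac{|\det(\phi_-(s'),\psi(s'))|}{\|\psi\|_{(s,\infty)}}+|x-i|\,\|\phi_-\|_{(-\infty,s')}.
\]
Since $\psi$ is independent of $y_-(\cdot,i)$, we have $\|\psi\|_{(s,\infty)}\to\infty$ as $s\to-\infty$. Hence $|\phi_-(s)|_{H,s}\to0$ as $s\to-\infty$.

The determinants $\det(y,\phi_\pm)$ are constant and are bounded by $|y(s)|_{H,s}|\phi_\pm(s)|_{H,s}$. So both vanish, and $y=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}
We first recall the classical passage from $A$ to $H_A$, see \cite[Chapter 5]{Remling}. Let $y$ solve \eqref{eq:can} with $H=H_A$. On the interval where $H_A=h_nh_n^\top$, the function $h_n^\top y$ is a constant $y_n$. For $n\ge0$ we have $y(n+1)=y(n)+zy_nJh_n$. Since $a_n\det(h_n,h_{n+1})=1$, this gives
\[
a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}=zy_n,\qquad n\ge0.
\]
Also, $y^*H_Ay=|y_n|^2$ on that interval. The determinant of two solutions $y,\tilde y$ equals $a_{n-1}(y_{n-1}\tilde y_n-y_n\tilde y_{n-1})$. Self-adjointness of $A$ means that $\sum\|h_n\|^2=\infty$, so $H^{G,t}$ is defined on all of $\RR$.

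Let $P(t,z)$ and $U(t,z)$ be the solutions corresponding to $p(z)$ and $u(z)$, where $p_{-1}=0$ and $u_{-1}=-1$. They are the solutions $y_-$ and $y_+$ of $H_A$, and $\det(P,U)=1$. Let $\mu$ be the spectral measure of $A$ and $\delta_0$, so that $u_0(z)=\int(\lambda-z)^{-1}\mu(d\lambda)$. Both $P$ and $U-u_0P$ are polynomials in $z$ with real coefficients.

The map $y\mapsto G^{-1}y$, followed by the change of variable, takes solutions for $H_A$ to solutions for $H^{G,t}$. It preserves determinants and the norms $\|\cdot\|_I$ and $|\cdot|_{H,s}$. By the Stieltjes inversion formula, the measure of $H^{G,t}$ is
\begin{equation}\label{eq:rho}
\rho^{G,t}(d\lambda)=G^{-1}P(t,\lambda)\big(G^{-1}P(t,\lambda)\big)^\top\mu(d\lambda).
\end{equation}
In the variable of $H^{G,t}$, the interval $[t',t]$ has length
\begin{equation}\label{eq:length}
\tr\Big(G^\top\int_{t'}^tH_A\;G\Big)\ge2\Big(\det\int_{t'}^tH_A\Big)^{1/2}.
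\end{equation}
For fixed $t'\ge0$, the right-hand side tends to infinity with $t$. Indeed, the integral is non-decreasing in $t$, is eventually positive definite, and has unbounded trace.

\emph{Step 1: $\sigma(H)\subset\sigmaEss(A)$ for every scaling limit $H$.} Let $H=\lim H_k$, where $H_k=H^{G_k,t_k}$, and let $x\notin\sigmaEss(A)$. On some open interval $I\ni x$, the measure $\mu$ consists of finitely many atoms. Suppose that $\rho(I)\ne0$. By (W3) and \eqref{eq:rho}, along a subsequence there is an eigenvalue $\lambda$ of $A$ such that the vectors $v_k=G_k^{-1}P(t_k,\lambda)$ stay away from $0$. We may assume that $v_k/\|v_k\|\to v$.

Fix $L>0$. By \eqref{eq:length}, the interval $(-L,L)$ for $H_k$ corresponds to an interval for $H_A$ whose left end tends to infinity. As $p(\lambda)\in\ell^2$, the norm of $T_k(\cdot,\lambda)v_k$ over $(-L,L)$ tends to $0$. By (W2), $\|T(\cdot,\lambda)v\|_{(-L,L)}=0$. Since $L$ is arbitrary, $H$ is trivial on $\RR$, which is excluded. Hence $x\notin\sigma(H)$.

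\emph{Step 2: choice of the limit.} Let $x\in\sigmaEss(A)$ and $z_k=x+i/k$. We shall center the rescaled systems where the spectral weight near $x$ is almost maximal.

For $t\ge0$ we have $\omega(U(t,i))<0$. So there is $G(t)\in\SL(2,\RR)$ such that $G(t)^{-1}U(t,i)$ is a multiple of $(i,1)^\top$. Let $f(t,z)$ be the function $q_H(z)$ for $H=H^{G(t),t}$. By \eqref{eq:rho},
\begin{equation}\label{eq:f}
f(t,z)=\tr B_t+\int_\RR\frac{|P(t,\lambda)|^2_{H_A,t}}{|\lambda-z|^2}\,\mu(d\lambda),\qquad B_t\ge0,\qquad f(t,i)=1 .
\end{equation}
In particular, $f(\cdot,z_k)$ is bounded for each $k$. By \eqref{eq:q}, $f(n+\frac12,z)\ge K_n(z)$. Hence Lemma \ref{lem:hardy} gives
\[
\frac k4\le S_k:=\limsup_{t\to\infty}f(t,z_k)<\infty .
\]
Choose $t_k'\ge k$ with $f(t,z_k)\le2S_k$ for all $t\ge t_k'$. Then choose $t_k>t_k'$ such that
\[
f(t_k,z_k)\ge S_k/2,\qquad\det\int_{t_k'}^{t_k}H_A\ge k^2 .
\]
Along a subsequence, $H_k=H^{G(t_k),t_k}$ converges to some $H$. By (W2), the vector $y_+(0,i)$ for $H$ is a multiple of $(i,1)^\top$. So $H$ is non-trivial on $(0,\infty)$, and it is a scaling limit.

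\emph{Step 3: a bounded solution.} Let $\rho_k$ be the measure of $H_k$, and put
\[
\nu_k(d\lambda)=\frac{\rho_k(d\lambda)}{S_k|\lambda-z_k|^2}.
\]
By \eqref{eq:f}, $\frac12-S_k^{-1}\le\tr\nu_k(\RR)\le2$. Since $f(t_k,i)=1$, the mass of $\nu_k$ outside any fixed neighborhood of $x$ is $O(1/S_k)$. Along a further subsequence, $\nu_k$ therefore converges weakly to a point mass at $x$, with a non-zero matrix weight $\Pi\ge0$. Take a real vector $v\ne0$ with $vv^\top\le\Pi$, and set $y(s)=T(s,x)v$.

Fix $s<s_*$, with $s_*$ as in Lemma \ref{lem:schnol}. Let $\Omega_k$ and $\Omega$ be the matrices of the forms $|\cdot|^2_{H_k,s}$ and $|\cdot|^2_{H,s}$. They depend only on the direction of $y_+(s,i)$, which is non-real for $H$. So $\Omega_k\to\Omega$ by (W2). By \eqref{eq:length}, for large $k$ the point $s$ for $H_k$ corresponds to a point $t\ge t_k'$ for $H_A$. Hence, by \eqref{eq:rho} and \eqref{eq:f},
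\[
\int_\RR\tr\big(\Omega_kT_k(s,\lambda)\,\nu_k(d\lambda)\,T_k(s,\lambda)^\top\big)\le\frac{f(t,z_k)}{S_k}\le2 .
\]
The integrand is non-negative. We restrict the integral to $[x-1,x+1]$ and let $k\to\infty$, which gives
\[
|y(s)|_{H,s}^2\le\tr\big(\Omega\,T(s,x)\Pi\,T(s,x)^\top\big)\le2 .
\]
By Lemma \ref{lem:schnol}, $x\in\sigma(H)$. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BJN} A. Boutet de Monvel, J. Janas, and S. Naboko, \emph{Unbounded Jacobi matrices with a few gaps in the essential spectrum: constructive examples}, Integral Equations Operator Theory 69 (2011).

\bibitem{Chihara} T. S. Chihara, \emph{Chain sequences and orthogonal polynomials}, Trans. Amer. Math. Soc. 104 (1962).

\bibitem{ELS} B. Eichinger, M. Luki\'c, and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{JN} J. Janas and S. Naboko, \emph{Spectral analysis of selfadjoint Jacobi matrices with periodically modulated entries}, J. Funct. Anal. 191 (2002).

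\bibitem{LS} Y. Last and B. Simon, \emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. 98 (2006).

\bibitem{Muck} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. 44 (1972).

\bibitem{Remling} C. Remling, \emph{Spectral theory of canonical systems}, De Gruyter, 2018.

\bibitem{RS} C. Remling and K. Scarbrough, \emph{The essential spectrum of canonical systems}, arXiv:1908.02266.

\bibitem{RW} R. Romanov and H. Woracek, \emph{Canonical systems with discrete spectrum}, arXiv:1904.03662.

\bibitem{Simon} B. Simon, \emph{Szeg\H{o}'s theorem and its descendants}, Princeton University Press, 2011.

\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, \emph{Solitons in polyacetylene}, Phys. Rev. Lett. 42 (1979).

\bibitem{ST} G. \'Swiderski and B. Trojan, \emph{About essential spectra of unbounded Jacobi matrices}, arXiv:2006.07959.

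\bibitem{J1} G. \'Swiderski and B. Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan block case}, arXiv:2008.07296.

\bibitem{J2} G. \'Swiderski and B. Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan block case II}, arXiv:2107.11154.

\bibitem{SZ} G. \'Swiderski and L. Zieli\'nski, \emph{Spectral transitions in some Rabi models}, arXiv:2603.08834.

\bibitem{Szwarc} R. Szwarc, \emph{Absolute continuity of spectral measure for certain unbounded Jacobi matrices}, in: Advanced Problems in Constructive Approximation, Birkh\"auser, 2002.

\bibitem{Teschl} G. Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
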